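\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Bin Packing with Interval Conflicts:\\ Asymptotic Hardness and an Asymptotic 1.406-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical bin packing asks for the fewest unit bins that hold a given set of items, and it has an asymptotic
polynomial-time approximation scheme. We consider the variant in which each item also occupies a time interval, and
items with overlapping intervals may not share a bin. To our knowledge, the best published ratio for this problem is
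$7/3$, and the existence of an asymptotic scheme has been open. First, we show that there is no such scheme unless
$\mathrm{P}=\mathrm{NP}$. Second, we give a randomized asymptotic scheme when bins may be overfilled by a factor
$1+\varepsilon$. For equal sizes, which is mutual exclusion scheduling on interval graphs, no overfilling is needed.
Finally, for arbitrary sizes and unit bins, we give a randomized algorithm whose asymptotic ratio is arbitrarily close
to $1+\ln(3/2)<1.406$. The proofs build on the three-family reduction and the label rounding that Ghildiyal and
Muralidhara introduced for scheduling with mandatory breaks.
\end{abstract}

\section{Introduction}

Bin packing and interval graph coloring are both well understood. Bin packing has an asymptotic polynomial-time
approximation scheme (APTAS): for each fixed $\varepsilon>0$, a packing into $(1+\varepsilon)\OPT+O_\varepsilon(1)$
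bins can be found in polynomial time~\cite{FL}. An interval graph is colored optimally by a greedy sweep.

This paper concerns the problem that imposes both constraints at once, \emph{bin packing with interval conflicts}. In
crew rostering, for example, each duty takes place at a fixed time and uses part of a worker's allowance of hours or
effort. One worker can take a set of duties if they do not overlap and together stay within the allowance. The problem
is a much-studied case of bin packing with conflicts~\cite{JO,EL,SV}. We ask whether it keeps the approximation scheme
of bin packing.

\paragraph*{Problem definition.}
An instance consists of $n$ items, where item $j$ has
\begin{itemize}
\item a nonempty half-open \emph{interval} $I_j=[l_j,r_j)$, and
\item a rational \emph{size} $s_j\in(0,1]$, which need not be related to $I_j$.
\end{itemize}
A \emph{chain} is a set $C$ of items with pairwise disjoint intervals, and its size is $s(C)=\sum_{j\in C}s_j$. A
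\emph{configuration} is a chain of size at most $1$. A \emph{packing} is a partition of the items into configurations,
called \emph{bins}. The least number of bins in a packing is $\OPT$.

\paragraph*{Our results.}
The first result answers the question in the negative.

\begin{theorem}\label{thm:hard}
There is a constant $\rho>1$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm packs every
instance into $\rho\cdot\OPT+O(1)$ bins. This holds even if all sizes lie in $(1/4,1/2)$ and the conflict graph is
covered by three cliques. In particular, there is no APTAS.
\end{theorem}

The second result shows that this hardness depends on the capacity being exact.

\begin{theorem}\label{thm:aug}
For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm partitions the items into chains of size at most
$1+\varepsilon$ whose expected number is at most $(1+\varepsilon)\OPT+O_\varepsilon(1)$.
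\end{theorem}

If all sizes equal $1/k$, a packing is a coloring of an interval graph with at most $k$ vertices per color. This is
\emph{mutual exclusion scheduling}~\cite{BC}, and here the same method needs no extra capacity.

\begin{corollary}\label{cor:mes}
Mutual exclusion scheduling on interval graphs has a randomized APTAS, even when $k$ is part of the input.
\end{corollary}

The third result treats arbitrary sizes and respects the capacity.

\begin{theorem}\label{thm:approx}
For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm outputs a packing whose expected number of bins
is at most $(1+\ln\frac32+\varepsilon)\OPT+O_\varepsilon(1)$.
\end{theorem}

By Markov's inequality and repetition, these bounds can also be attained with high probability. The additive constants
are very large, and we make no attempt to reduce them.

\subsection{Related work}

Jansen and \"Ohring~\cite{JO} began the study of approximation algorithms for bin packing with conflicts. They obtained
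ratio $2.7$ for perfect conflict graphs and $5/2$ for a family of classes that includes interval graphs. Epstein and
Levin~\cite{EL} lowered these ratios to $5/2$ and $7/3$. We know of no better bound for interval graphs in the
literature, even asymptotically. An APTAS is known for graphs of bounded degeneracy~\cite{Jansen} and for disjoint
unions of cliques~\cite{DKS}. Doron-Arad and Shachnai~\cite{DS} reached ratio $2.445$ for perfect graphs and excluded an
APTAS for bipartite graphs and for split graphs. Neither class consists of interval graphs only, so their lower bounds
do not apply here. Two special cases have long been known to be NP-hard: sizes proportional to interval
lengths~\cite{FMT}, and mutual exclusion scheduling on interval graphs for each fixed $k\ge4$~\cite{BJ}.

Our starting point is the work of Ghildiyal and Muralidhara~\cite{GM} on fixed-interval scheduling in which every
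machine needs a break. Their jobs have no sizes. They label each job as early or late, express the number of machines
through the depths of the labels, and round fractional labels using the total unimodularity of consecutive-ones
matrices, at a loss of one machine. Our algorithms follow this plan, with labels that record how full a bin is. Their
NP-hardness proof uses three cliques of jobs and a small variable gadget, and we take over both.

Several other ingredients are also borrowed. Sizes with terms that cancel in the intended bins appear in Woeginger's
reduction for vector packing~\cite{Woeginger}. Rounding one binary digit at a time is standard in discrepancy
theory~\cite{LSV}. Sampling configurations and packing the rest by another method is the round-and-approximate framework
of Bansal, Caprara, and Sviridenko~\cite{BCS}, which also gives the constant $1+\ln\frac32$ for two-dimensional
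packing~\cite{BK,BEK}. Drawing one configuration for each item larger than $1/2$ parallels Kumar's rounding for
circular-arc coloring~\cite{Kumar}. Linear grouping is due to Fernandez de la Vega and Lueker~\cite{FL}.

\subsection{Technical overview}

\paragraph*{Hardness.}
In~\cite{GM}, a counting argument confines each machine to one variable and one clause. That argument fails once a spare
machine is available, so it gives no multiplicative gap. We move the numbers of the gadget from the time axis into the
sizes. We then add terms to the sizes so that any idle time overfills a bin with three items. Every such bin is now
confined, however many spare bins there are.

\paragraph*{Slightly larger bins.}
We label an item by the approximate content of its bin just before the item starts. Only constantly many labels are
affordable, yet a bin may hold arbitrarily many tiny items. We therefore track the content by a counter with random
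increments, and we draw an item's increment only after the item has been placed. The counter is then an unbiased
estimate of the content, whichever items end up together. The number of bins is governed by linear functions of the
labels, and consecutive-ones rounding preserves them up to a sublinear error.

\paragraph*{Unit bins.}
Configurations with a little free space are handled by the method above. The others are sampled from the linear program,
and the items that sampling misses are covered by proper subsets of configurations. Plain sampling would need a union
bound over all times and lose a term growing with $n$. To avoid this, we sample only a \emph{core} of constant
cardinality from each configuration, and reserve room in its bin for the remaining items.

\section{Preliminaries}

A \emph{weighting} $y$ is a list of chains $C$, possibly empty or repeated, with weights $y_C\ge0$. Its \emph{total
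weight} is $|y|=\sum_C y_C$, and its \emph{coverage} of item $j$ is $y(j)=\sum_{C\ni j}y_C$. All our lists have
polynomial length. We can lower $y(j)$ to any smaller nonnegative value, keeping $|y|$ fixed, by deleting $j$ from some
chains after splitting at most one chain into two copies. We call this \emph{trimming}. The \emph{depth} of a vector
$(d_j)$ at time $t$ is $\sum_{j:\,t\in I_j}d_j$. The coverage vector of $y$ has depth at most $|y|$ everywhere.

\begin{observation}\label{obs:split}
A chain of size $S$ whose items have size at most $c$ can be cut into at most $2S/c+1$ chains of size at most $c$.
\end{observation}

\begin{proof}
Cut greedily from left to right. Any two consecutive parts have total size more than $c$.
\end{proof}

\begin{observation}\label{obs:color}
A nonnegative vector $d$ of maximum depth $\lambda$ is the coverage vector of an efficiently computable weighting of
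total weight $\lambda$.
\end{observation}

\begin{proof}
In order of left endpoints, give item $j$ the leftmost part of $[0,\lambda)$ of measure $d_j$ that is not held by an
earlier item containing $l_j$. Each item creates at most one new division point. For each resulting cell, the items
holding it form a chain, which we weight by the length of the cell.
\end{proof}

\begin{observation}\label{obs:lp}
For fixed $\eta>0$, one can compute in polynomial time a weighting $x$ of nonempty configurations with $x(j)=1$ for all
$j$ and $|x|\le(1+\eta)\OPT$.
\end{observation}

\begin{proof}
The linear program $\min\{|x|: x(j)\ge1\text{ for all }j\}$ has value at most $\OPT$. Its dual separation problem asks
for a configuration of maximum profit. Profit scaling gives a fully polynomial approximation scheme for this, by a
dynamic program that stores the least size of a chain for each last item and each profit (see also~\cite{PS}). An
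approximation scheme for the separation problem yields one for the linear program~\cite{KK,BCS}. Trim its solution and
delete empty chains.
\end{proof}

The last tool is the rounding step of~\cite{GM}, applied to the vector with all entries $1/2$.

\begin{observation}\label{obs:signs}
For any set of items, signs $\sigma_j\in\{-1,1\}$ whose depth lies in $\{-1,0,1\}$ at all times can be found in
polynomial time.
\end{observation}

\begin{proof}
Let $A$ be the incidence matrix of the segments between consecutive endpoints and the items. Its columns have
consecutive ones, so it is totally unimodular~\cite{Schrijver}. The polytope
$\{z\in[0,1]^n:\lfloor A\mathbf 1/2\rfloor\le Az\le\lceil A\mathbf 1/2\rceil\}$ contains $\mathbf 1/2$, and its vertices
are integral. Compute a vertex $z$ and set $\sigma=2z-\mathbf 1$.
\end{proof}

\section{Asymptotic hardness}

We prove Theorem~\ref{thm:hard} from a gap version of the satisfiability problem used in~\cite{GM}.

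\begin{lemma}\label{lem:sat}
Consider formulas with two or three literals per clause, in which each of the $p$ variables has two occurrences of one
sign and one of the other. For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in
which every assignment falsifies at least $\gamma p$ clauses.
\end{lemma}

\begin{proof}
Feige~\cite{Feige} showed that, for some $\gamma_0>0$ and for formulas with exactly three literals per clause and five
occurrences per variable, it is NP-hard to distinguish satisfiable formulas from those in which every assignment
falsifies a $\gamma_0$ fraction of the clauses. Give the five occurrences of each variable separate copies, joined by a
cycle of five implications. The result has the required form, and $p$ is three times the original number of clauses.
Satisfiability is preserved. Suppose an assignment falsifies $f$ clauses of the new formula. Giving each original
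variable the value of its first copy falsifies at most $5f$ original clauses, because each violated cycle affects at
most five of them. Hence $\gamma=\gamma_0/15$ works.
\end{proof}

\subsection{The reduction}

Let the variables be $1,\dots,p$ and the clauses $1,\dots,m$, and put $T=p+m+1$. Each item receives an integer
\emph{offset} $\omega$ with $|\omega|\le5T$ and has size $1/3+\omega/(100T)$, which lies in $(1/4,1/2)$. There are three
families of $3p$ items.

\begin{itemize}
\item \textbf{Variable items.} Variable $i$ has three items with interval $[0,i)$. Their offsets are $-5i+e$ for
$e=1,3,4$.
\item \textbf{Literal items.} An occurrence of variable $i$ in clause $c$ has one item, with interval $[i,p+c)$ and
offset $5i-5(p+c)-b$. The two occurrences of equal sign are called $A_i$ and $B_i$ and have $b=3$ and $b=5$. The
remaining occurrence $N_i$ has $b=4$.
\item \textbf{Clause items.} Clause $c$ has as many items as literals, each with interval $[p+c,T)$ and offset
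$5(p+c)+f$. One of them, the \emph{filter}, has $f=2$. The others have $f=0$.
\end{itemize}

The items of the three families contain the times $0$, $p$, and $T-1$, respectively. Each family is thus a clique, and a
bin has at most one item from it. Call a bin \emph{full} if it has three items. The \emph{margin} of a variable item and
a literal item is $b-e$ (Table~\ref{tab:margin}).

\begin{table}[ht]
\centering
\caption{Margins in the variable gadget. The numbers are those of~\cite{GM}, where they measure idle time.}
\label{tab:margin}
\begin{tabular}{lccc}
\toprule
& $A_i$ ($b=3$) & $N_i$ ($b=4$) & $B_i$ ($b=5$)\\
\midrule
$e=1$ & $2$ & $3$ & $4$\\
$e=3$ & $0$ & $1$ & $2$\\
$e=4$ & $-1$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Correctness}

\begin{lemma}[Full bins]\label{lem:full}
An item of variable $i'$, the literal item of an occurrence of $i$ in $c$, and an item of clause $c'$ form a
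configuration if and only if $i'=i$, $c'=c$, and $b-e\ge f$.
\end{lemma}

\begin{proof}
They form a chain exactly when $i'\le i$ and $c\le c'$. Their size is at most $1$ exactly when the sum of their offsets,
\[
5(i-i')+5(c'-c)+(e-b+f),
\]
is at most $0$. Since $e-b+f\ge-4$, this sum is positive for a chain with $i'\ne i$ or $c'\ne c$.
\end{proof}

\begin{lemma}[Variable gadget, after~\cite{GM}]\label{lem:gadget}
Match the variable items of $i$ to its literal items with nonnegative margins, and call a literal item \emph{safe} if its
margin is at least $2$. If $N_i$ is safe, then neither $A_i$ nor $B_i$ is. Each of $\{A_i,B_i\}$ and $\{N_i\}$ is the
safe set of some such matching.
\end{lemma}

\begin{proof}
If $N_i$ is safe, it is matched to $e=1$. Then $A_i$ must take $e=3$ and $B_i$ takes $e=4$, with margins $0$ and $1$.
This matching has safe set $\{N_i\}$. Matching $A_i,B_i,N_i$ to $e=1,3,4$ gives margins $2,2,0$.
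\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose the formula has a satisfying assignment. Match each gadget so that the true literals are safe. In each clause,
give the filter to a true literal and the other clause items to the other literals. By Lemma~\ref{lem:full}, this is a
packing into $3p$ bins.

Conversely, take a packing into $3p+t$ bins. There are $9p$ items, so at most $3t$ bins are not full. At least $3p-2t$
bins are therefore full, and at most $2t$ items of each family lie outside them. Call a variable \emph{intact} if its
three literal items lie in full bins. All but at most $2t$ variables are intact. By Lemmas~\ref{lem:full}
and~\ref{lem:gadget}, we can set each intact variable so that its safe literals are true. Set the others arbitrarily. A
clause is satisfied if its filter shares a full bin with a literal of an intact variable. Hence at most
$2t+3\cdot2t=8t$ clauses are falsified.

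It is thus NP-hard to distinguish $\OPT\le3p$ from $\OPT\ge(1+\gamma/24)\,3p$. For $\rho=1+\gamma/48$, an algorithm
using $\rho\cdot\OPT+O(1)$ bins separates these cases once $p$ exceeds a constant. Smaller formulas can be decided by
enumeration.
\end{proof}

\section{An approximation scheme with slightly larger bins}\label{sec:aug}

We now prove Theorem~\ref{thm:aug} and Corollary~\ref{cor:mes}, in a form general enough for use in
Section~\ref{sec:approx}. Fix $\varepsilon$ with $1/\varepsilon$ a positive integer, and let $Q=\varepsilon^{-3}$. The
parameter $K\ge1$ will be the value of the linear program. Constants hidden by $O(\cdot)$ may depend on fixed parameters
such as $\varepsilon$, but never on $n$ or $K$.

\subsection{Counters and labels}

For each item $j$, let $D_j$ be $Qs_j$ rounded at random to a neighboring integer so that $\E D_j=Qs_j$. These choices
are independent. We have $D_j\le Q$ and $\Var D_j\le Qs_j$.

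A \emph{counter} takes values $q\in\{0,\dots,(1+\varepsilon)Q\}$. Processing item $j$ changes $q$ to $q+D_j$ if this is
in range. Otherwise a \emph{reset} occurs and the counter becomes $0$. Let $w(j,q)$ be the vector with the following
coordinates:
\begin{itemize}
\item for each value $q'$, the expected change in this step of the indicator that the counter equals $q'$;
\item the probability of a reset in this step;
\item the size $s_j$.
\end{itemize}
All coordinates lie in $[-1,1]$. Since $\Pr[D_j\ge1]\le\min(1,Qs_j)$, we have $\|w(j,q)\|_1\le4\min(1,Qs_j)$.

The \emph{label} of an item is the counter value at which it is to be processed. For a nonnegative array $z(j,q)$, define
\[
Z_q(t)=\sum_{j:\,t\in I_j}z(j,q),\qquad W(t)=\sum_{j:\,r_j\le t}\ \sum_q z(j,q)\,w(j,q).
\]
These functions form the \emph{profile} of $z$. The \emph{distance} between two profiles is their largest difference over
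all coordinates and times. The \emph{mass} of $z$ is $\sum_{j,q}z(j,q)\|w(j,q)\|_1$. A labeling of a set of items is
identified with its $0/1$ array.

Let $y$ be a weighting of chains of size at most $1$. Run a separate counter along each chain, starting from $0$ and
processing each item at its right endpoint. Put
\[
y(j,q)=\sum_{C\ni j}y_C\Pr[\text{the counter of $C$ equals $q$ during }I_j].
\]
These numbers are computable in polynomial time, and $\sum_q y(j,q)=y(j)$.

\begin{lemma}[Fractional labels]\label{lem:frac}
The array $y(j,q)$ has mass at most $4Q|y|$. Its profile satisfies, for all $q$ and $t$,
\[
Z_q(t)-W_q(t)\le|y|\cdot[q=0],\qquad W_{\rm reset}(t)\le2\varepsilon|y|,\qquad W_{\rm size}(t)\le|y|.
\]
\end{lemma}

\begin{proof}
The bounds on mass and size follow from $s(C)\le1$. The variable $D_j$ is independent of the counter value before $j$ is
processed. Hence $|y|\cdot[q=0]+W_q(t)$ is the expected weight of the chains whose counter is $q$ at time $t$. The term
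$Z_q(t)$ counts only those among them that have an item containing $t$.

If a chain has at least $i$ resets, then $\sum_{j\in C}D_j>i(1+\varepsilon)Q$. This sum has mean and variance at most
$Q$. By Chebyshev's inequality the event has probability at most $Q/(i\varepsilon Q)^2=\varepsilon/i^2$. Summing over
$i\ge1$ gives at most $2\varepsilon$ expected resets per chain.
\end{proof}

\subsection{From labels to chains}

\begin{lemma}[Sweep]\label{lem:sweep}
Let a labeling of a set $X$ have mass $O(K)$, and let its profile be within distance $\Delta$ of that of $y$. A
randomized polynomial-time algorithm partitions $X$ into at most $|y|+\xi$ chains of size at most $1+2\varepsilon$, where
$\xi\ge0$ and $\E\xi\le22\varepsilon|y|+O(\Delta+\sqrt K)$.
\end{lemma}

\begin{proof}
We sweep from left to right, treating right endpoints first in case of ties. We maintain \emph{carriers}, each with a
counter and a current chain, called its \emph{run}. When an item $j$ with label $q$ starts, append it to the run of an
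idle carrier with counter $q$. If there is none, first create one with counter $q$ and an empty run. When $j$ ends, draw
$D_j$ and update the counter. If a reset occurs, close the run, which includes $j$, and give the carrier a new empty
run. After the sweep, cut every run of size above $1+2\varepsilon$ by Observation~\ref{obs:split} with $c=1$.

We first count carriers. Let $Z,W$ be the profile of the labeling, and let $\widehat W_q(t)$ be the actual net number of
moves into counter value $q$ up to time $t$. It is a sum of independent terms with $\E\widehat W_q(t)=W_q(t)$. Each term
takes values in $\{0,1\}$ or in $\{0,-1\}$, so the total variance is at most the mass. By Doob's maximal inequality,
$\Phi=\max_{q,t}|\widehat W_q(t)-W_q(t)|$ has expectation $O(\sqrt K)$.

Suppose the last carrier created with counter $q$ appears at time $t$. At that moment all carriers with counter $q$ are
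busy with items labeled $q$. The number created with counter $q$ is therefore at most
\[
Z_q(t)-\widehat W_q(t)\le|y|\cdot[q=0]+2\Delta+\Phi,
\]
by Lemma~\ref{lem:frac}. Altogether there are at most $|y|+O(\Delta+\Phi)$ carriers.

For a run $C$, let $\delta_C=\sum_{j\in C}(s_j-D_j/Q)$. The run of $j$ is fixed before $D_j$ is drawn. Drawing $D_j$ thus
raises the sum of the squared partial errors by $\Var D_j/Q^2$ in conditional expectation. Consequently
\[
\E\sum_C\delta_C^2\le\frac{s(X)}Q\le\varepsilon^3(|y|+\Delta).
\]
A run that was never closed has size at most $1+\varepsilon+\delta_C$. If it has to be cut, then
$\delta_C>\varepsilon$, and cutting adds at most $4+2\delta_C\le6\delta_C^2/\varepsilon^2$ chains. A closed run has size
at most $3+\delta_C$, so it yields at most $7+2|\delta_C|\le8+\delta_C^2$ chains.

Each carrier has one unclosed run, and the expected number of closed runs is at most $2\varepsilon|y|+\Delta$. So we may
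take
\[
\xi=O(\Delta+\Phi)+8\cdot\#\{\text{closed runs}\}+6\varepsilon^{-2}\sum_C\delta_C^2 ,
\]
whose expectation is at most $(16+6)\varepsilon|y|+O(\Delta+\sqrt K)$.
\end{proof}

\subsection{Rounding the labels}

The next lemma applies to any constant number of labels and any vectors $w(j,q)$ of constant dimension and bounded norm.
Profile and mass are defined as above.

\begin{lemma}[Rounding]\label{lem:round}
Let $z\ge0$ have mass $O(K)$, with $\sum_q z(j,q)=1$ for each item $j$ of a set $X$ and $z(j,q)=0$ outside $X$. In
polynomial time one can find a labeling of $X$ of mass $O(K)$ whose profile is within distance $O(K^{2/3})$ of that of
$z$. Item $j$ receives label $q$ only if $z(j,q)>0$.
\end{lemma}

\begin{proof}
Append $\|w(j,q)\|_1$ to $w(j,q)$ as one more coordinate, so that the mass becomes part of the profile. Let
$b=\lceil\log_2n\rceil$. Round each entry up or down to a multiple of $2^{-b}$, keeping each item's sum equal to $1$. The
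profile changes by $O(1)$.

For $i=b,\dots,1$, we turn multiples of $2^{-i}$ into multiples of $2^{-i+1}$. Each item has an even number of entries
that are odd multiples of $2^{-i}$. Pair up their labels. For each pair $\{q,q'\}$, let $U$ be the set of items that
received this pair. We choose signs $\sigma_j$ for $j\in U$, add $\sigma_j2^{-i}$ to $z(j,q)$, and subtract the same
amount from $z(j,q')$. Entries stay nonnegative, and zeros stay zero.

To choose the signs, give $j\in U$ the weight $\|w(j,q)\|_1+\|w(j,q')\|_1$, and let $H$ be one plus the total weight. Let
$\mu$ be the largest mass at the start or end of any round. Both entries of $j$ are at least $2^{-i}$, so
$H=O(2^i(\mu+1))$. Sort $U$ by right endpoint and cut it into $O(H^{2/3})$ consecutive groups of weight $O(H^{1/3})$.
Sign each group by Observation~\ref{obs:signs}.

Now go through the groups in order. Reverse all signs of a group if necessary, so that its vector
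$\sum_j\sigma_j(w(j,q)-w(j,q'))$ has nonpositive inner product with the sum of the earlier groups' vectors. The squared
Euclidean norm of this running sum is at most the sum of the squared norms of its terms, which is
$O(H^{2/3}\cdot H^{2/3})$. An incomplete group adds a vector of norm $O(H^{1/3})$. Thus all prefix sums have norm
$O(H^{2/3})$. The depth of $\sigma$ is also $O(H^{2/3})$ in absolute value, since each group contributes at most one.

Round $i$ therefore changes the profile by $O(2^{-i}H^{2/3})=O(2^{-i/3}(\mu+1)^{2/3})$, and all rounds together change it
by $O((\mu+1)^{2/3})$. In particular $\mu\le O(K)+O((\mu+1)^{2/3})$, which gives $\mu=O(K)$.
\end{proof}

We will need to round several weightings at once, each with its own scale of sizes. A \emph{team} $a$ consists of a size
function $s^a$ and a weighting $y^a$ of chains with $s^a(C)\le1$. Call a random set $X$ of items \emph{stable} if all but
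$O(K)$ items belong to $X$ with probability $1$, and $\Var\sum_{j\in X}c_j=O(K)$ for all fixed coefficients
$c_j\in[-1,1]$.

\begin{lemma}[Teams]\label{lem:teams}
Suppose we are given constantly many teams with $|y^a|=O(K)$, a sample of a stable set $X$, and the probabilities
$u_j=\Pr[j\in X]$, where $u_j\le\sum_a y^a(j)$. A randomized polynomial-time algorithm partitions $X$ into chains and
assigns them to teams so that:
\begin{enumerate}[(i)]
\item a chain of team $a$ has $s^a$-size at most $1+2\varepsilon$ and contains only items with $y^a(j)>0$;
\item team $a$ has at most $|y^a|+\xi_a$ chains, where $\xi_a\ge0$ and $\E\xi_a\le22\varepsilon|y^a|+O(K^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trim the weightings so that $\sum_a y^a(j)=u_j$, and ignore items with $u_j=0$. Use pairs $(a,q)$ as labels. Define the
vector of such a label from $s^a$ as before, with separate coordinates for each team. Set $z(j,(a,q))=y^a(j,q)/u_j$ for
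$j\in X$, and $z(j,(a,q))=0$ otherwise. The entries of an item of $X$ sum to $1$, and $\E z(j,(a,q))=y^a(j,q)$. The mass
of $z$ is always $O(K)$: Lemma~\ref{lem:frac} bounds the contribution of the items with $u_j=1$, and there are only
$O(K)$ other items.

Only these other items make the profile of $z$ differ from its mean. Each coordinate of the difference is a prefix sum,
or a difference of two prefix sums, of terms $c_j([j\in X]-u_j)$ with $|c_j|\le1$. The items are ordered by left or by
right endpoint, and $O(1)$ sequences of terms occur. In each sequence, consider every $\lceil K^{2/3}\rceil$-th prefix.
These $O(K^{1/3})$ sums have mean zero and variance $O(K)$, so their largest absolute value has expectation
$O(\sqrt{K^{1/3}K})=O(K^{2/3})$. Every other prefix is within $\lceil K^{2/3}\rceil$ of one of them or of zero. Hence the
expected distance of the profile from its mean is $O(K^{2/3})$.

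Round $z$ by Lemma~\ref{lem:round}, and apply Lemma~\ref{lem:sweep} to the items of each team.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Take $x$ from Observation~\ref{obs:lp} with $\eta=\varepsilon$, and let $K=|x|$. Apply Lemma~\ref{lem:teams} to the
single team $(s,x)$ and the set of all items. Since $O(K^{2/3})\le\varepsilon K+O(1)$, rescaling $\varepsilon$ gives the
theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mes}]
Fix a large integer $R$. If $k<R$, a chain of size at most $1+1/R$ has at most $k$ items, so Theorem~\ref{thm:aug}
suffices. If $k\ge R$, take $x$ from Observation~\ref{obs:lp} with $\eta=1/R$, and divide each of its chains $C$ into $R$
parts whose cardinalities differ by at most one. Replace $C$ by the $R$ chains that omit one part, each with weight
$x_C/(R-1)$. Coverage is unchanged, and the total weight grows by the factor $R/(R-1)$. Each new chain has at most
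$k-\lfloor k/R\rfloor\le(1-\frac1{2R})k$ items. Apply Lemma~\ref{lem:teams} with sizes divided by $1-\frac1{2R}$ and
$\varepsilon=\frac1{4R}$. The resulting chains are configurations, and their expected number is
$(1+O(1/R))\OPT+O_R(1)$.
\end{proof}

\section{An asymptotic 1.406-approximation algorithm}\label{sec:approx}

It remains to prove Theorem~\ref{thm:approx}. Fix an integer $R\ge4$ and let $\eta=1/R$. Take $x$ from
Observation~\ref{obs:lp} and put $K=|x|$. The items have total size at most $K$, and at most $K$ of them contain any given
time.

An item is \emph{small} if its size is at most $\eta^3$, and \emph{large} otherwise. A large item is \emph{huge} if its
size exceeds $1/2$. A configuration of $x$ is \emph{coarse} if its small items have total size at most $\eta$, and
\emph{fine} otherwise. We create free space in configurations as follows.

\begin{observation}\label{obs:residue}
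Rank a nonempty set of items of total size $S$ by nonincreasing size. For any $i$, the first item together with the items
whose rank is $i$ modulo $R$ has total size at least $\eta S$.
\end{observation}

\begin{proof}
The chosen items cut the ranking into segments of at most $R$ items. Each segment begins with a chosen item, which is its
largest.
\end{proof}

\subsection{Cores and pieces}

We construct sets of times $T_0\subseteq T_1\subseteq\dots\subseteq T_R$, where $T_0$ consists of the first and the last
endpoint. An \emph{$h$-block} is a half-open interval between consecutive points of $T_h$. An item is \emph{$h$-inner} if
it is small and lies within an $h$-block. The \emph{$h$-core} of a coarse configuration $C$ consists of its items that
are not $h$-inner. Each of these is large or contains a point of $T_h$, so the core has at most $R^3+|T_h|$ items.

The \emph{$h$-marks} of $C$ are the endpoints of the items in its $h$-core, and the midpoint of its largest $h$-inner
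item, if it has one. Ties in size are broken by a fixed order. Put weight $x_C$ on every $h$-mark of every coarse $C$.
Scan these points from left to right, and select a point whenever the weight seen since the last selection exceeds
$\eta K$. Let $T_{h+1}$ be $T_h$ together with the selected points. At most $R(2R^3+2|T_h|+1)$ points are selected. The
total number of blocks is therefore at most a constant $M\ge2$ that depends only on $R$.

An $(h+1)$-block is \emph{dirty} for $C$ if its interior contains an $h$-mark of $C$. By construction, each
$(h+1)$-block is dirty for configurations of total weight at most $\eta K$.

Replace each coarse $C$ by $R^2$ \emph{variants} $v=(C,h,i)$ with $0\le h,i<R$, each of weight $x_v=x_C/R^2$. The
\emph{core} of $v$ is the $h$-core of $C$. Among the $h$-inner items of $C$, the variant \emph{discards}
\begin{enumerate}[(a)]
\item those that are not $(h+1)$-inner;
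\item those that lie in an $(h+1)$-block dirty for $C$;
\item those whose rank by size, among the $h$-inner items of $C$, is $i$ modulo $R$.
\end{enumerate}
The undiscarded $h$-inner items of $C$ in an $(h+1)$-block $B$, if there are any, form the \emph{piece} $P(v,B)$.

\begin{lemma}[Replacement]\label{lem:replace}
For each piece $P(v,B)$ of a variant $v$, choose any chain within $B$ of size at most $(1+\eta)\,s(P(v,B))$. These chains
and the core of $v$ together form a configuration.
\end{lemma}

\begin{proof}
The blocks of the pieces are pairwise disjoint. Such a block is not dirty, so a core item that meets it would cover it
and conflict with the piece. Hence the union is a chain.

The largest $h$-inner item is discarded under (a) or (b), because its midpoint is a mark. By (c) and
Observation~\ref{obs:residue}, the pieces retain at most a $1-\eta$ fraction of the size of the $h$-inner items of $C$.
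Since $(1+\eta)(1-\eta)\le1$, the union has size at most $s(C)$.
\end{proof}

\begin{lemma}[Discarded items]\label{lem:discard}
Let $d_j$ be the total weight of the variants that discard $j$. Then $d$ is the coverage vector of an efficiently
computable weighting of total weight at most $7\eta K$ whose chains have size at most $1/2$.
\end{lemma}

\begin{proof}
An item falls under (a) for at most one $h$. For each $C$ and $h$, it falls under (c) for at most one $i$. So each of
these rules contributes at most $\eta K$ to the depth of $d$ at a time $t$. For fixed $h$, rule (b) discards an item
containing $t$ only from configurations for which the $(h+1)$-block containing $t$ is dirty. Averaged over $h$, it also
contributes at most $\eta K$. Thus $d$ has depth at most $3\eta K$.

Only small items of coarse configurations are discarded, so $\sum_jd_js_j\le\eta K$. Apply Observation~\ref{obs:color},
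and cut the chains by Observation~\ref{obs:split} with $c=1/2$. The total weight is at most $3\eta K+4\eta K$.
\end{proof}

\subsection{Sampling and covering the rest}

Fix a rational $\alpha\in[\ln\frac32,\ln\frac32+\eta]$. Give each coarse configuration, and each of its variants, the
rates
\[
(\alpha_C,\beta_C)=\begin{cases}(1,\,2/5)&\text{if $C$ has a huge item,}\\ (\alpha,\,2/3)&\text{otherwise.}\end{cases}
\]
In both cases $\beta_C\ge e^{-\alpha_C}\ge1-\alpha_C$.

We draw each variant $v$ with probability $\pi_v=\alpha_vx_v$, using independent \emph{trials}. Each huge item has one
trial, which draws at most one of the variants containing that item. This is possible because their probabilities sum to
at most $1$, and no configuration has two huge items. Every other variant has a trial of its own. Let $X$ be the set of
items in no drawn core. Each $u_j=\Pr[j\in X]$ is a product over the trials and can be computed exactly.

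\begin{lemma}\label{lem:stable}
The set $X$ is stable.
\end{lemma}

\begin{proof}
An item that belongs to some core is large or contains a point of $T_R$. There are at most $(R^3+|T_R|)K$ such items. Let
$F=\sum_{j\in X}c_j$ with $|c_j|\le1$, and let $F_\tau$ be its value when trial $\tau$ is ignored. The Efron--Stein
inequality~\cite{BLM} gives $\Var F\le\sum_\tau\E(F-F_\tau)^2$. The difference is zero if $\tau$ draws nothing, and
otherwise its absolute value is at most the cardinality of a core. Hence $\Var F=O(\sum_v\pi_v)=O(K)$.
\end{proof}

We cover $X$ by three kinds of teams. The \emph{main team} has sizes $s_j/(1-\eta^3)$. In the \emph{pair team}, every
item has size $1/2$. These two teams receive the following chains, all of which go to the main team except where stated.

\begin{itemize}
\item \textbf{Fine $C$.} Rank its small items by size. For each residue modulo $R$, take $C$ without the small items of
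that residue, with weight $x_C/(R-1)$. By Observation~\ref{obs:residue}, the omitted size is at least
$\eta^2-\eta^3\ge\eta^3$.
\item \textbf{Coarse $C$ with a huge item.} Take $C$ without that item, with weight $2x_C/5$.
\item \textbf{Coarse $C$ without a huge item.} Take three chains of weight $x_C/3$. If $C$ has at least three large items,
fix three of them and omit each in turn. If it has exactly two, say $j$ and $j'$, take $C\setminus\{j\}$ and
$C\setminus\{j'\}$, and give $\{j,j'\}$ to the pair team. If it has at most one, then $s(C)\le3/4$, and we take $C$ three
times. In every case each item of $C$ lies in at least two of the three chains.
\item \textbf{Discarded items.} Take the weighting of Lemma~\ref{lem:discard}.
\end{itemize}
Every chain of the main team has original size at most $1-\eta^3$, as its size function requires.

Finally, each block $B$ that has pieces gets $G=MR$ \emph{block teams}. Give the piece $P(v,B)$ weight $\pi_v$, and let
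$\Pi_B\le K$ be the total of these weights. Sort the pieces by nonincreasing size. Divide them into consecutive teams
$1,\dots,G$ of weight $\Pi_B/G$ each, splitting weights where needed. If $c_{B,g}$ is the largest size of a piece in team
$g$, this team uses the sizes $s_j/c_{B,g}$.

\begin{lemma}[Coverage]\label{lem:cover}
Every item $j$ has total coverage at least $u_j$ in the teams.
\end{lemma}

\begin{proof}
Let $f_j$ be the weight of the fine configurations containing $j$. They give $j$ coverage at least $f_j$ in the main
team. If $j$ is huge, then $u_j=f_j$ and we are done.

Otherwise, let $V_j$ be the set of variants with $j$ in the core, and $V'_j$ the set with $j$ in a piece. Since $x(j)=1$,
\[
f_j+d_j+\sum_{v\in V'_j}x_v+\sum_{v\in V_j}x_v=1 .
\]
Independence of the trials and convexity of the exponential function give
\[
u_j\le\exp\Bigl(-\sum_{v\in V_j}\alpha_vx_v\Bigr)\le f_j+d_j+\sum_{v\in V'_j}x_v+\sum_{v\in V_j}\beta_vx_v .
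\]
The main and pair teams supply $f_j+d_j$, and also $\beta_vx_v$ for each $v\in V_j\cup V'_j$. The block teams supply a
further $\alpha_vx_v$ for each $v\in V'_j$. The claim follows from $\alpha_v+\beta_v\ge1$.
\end{proof}

\subsection{Assembling the packing}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Open a bin for each drawn variant and put its core there. An item that lies in several drawn cores is kept in only one.
By Lemmas~\ref{lem:stable} and~\ref{lem:cover}, we can partition the remaining set $X$ using Lemma~\ref{lem:teams}, with
accuracy $\varepsilon_0=\eta^3/M$.

Each chain of the main or pair team becomes a bin. A main chain has size at most $(1+2\varepsilon_0)(1-\eta^3)\le1$. A
pair chain has at most two items, each of size at most $1/2$.

Now fix a block $B$. Go through its teams $g=2,\dots,G$ in order. Add each chain of team $g$ to the bin of a drawn
variant $v$ that has $s(P(v,B))\ge c_{B,g}$ and has not yet received a chain for $B$, if such a variant exists. The chain
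lies within $B$ and has size at most $(1+2\varepsilon_0)c_{B,g}\le(1+\eta)\,s(P(v,B))$. By Lemma~\ref{lem:replace}, all
bins remain feasible when this is done for every block. Each chain left over, including each chain of team $1$, has size
at most $(1+\eta)\eta\le1$ and gets a new bin.

To count the leftover chains, let $Y_g$ be the number of drawn variants with $s(P(v,B))\ge c_{B,g}$. All pieces of teams
$1,\dots,g-1$ qualify, so $\E Y_g\ge(g-1)\Pi_B/G$. As a sum of independent indicators, one per trial, $Y_g$ has variance
at most $K$. Suppose the last unsuccessful placement is in team $g$. Then all $Y_g$ eligible bins have received chains
from teams $2,\dots,g$. Writing $\xi_{g'}$ for the excess of team $g'$ in Lemma~\ref{lem:teams}, the number of
unsuccessful placements is at most
\[
(g-1)\frac{\Pi_B}G+\sum_{g'=2}^{g}\xi_{g'}-Y_g\;\le\;\sum_{g'=2}^{G}\bigl(\xi_{g'}+|Y_{g'}-\E Y_{g'}|\bigr).
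\]
Including team $1$, block $B$ needs at most $K/G+22\varepsilon_0K+O(K^{2/3})$ new bins in expectation. Over all blocks
this is at most $(\eta+22\eta^3)K+O(K^{2/3})$.

It remains to count the other bins. Charge to each configuration $C$ its expected number of drawn variants and the
weight of the chains it gives to the main and pair teams. The charge is
\[
\begin{cases}
\frac R{R-1}\,x_C\le\frac43\,x_C&\text{if $C$ is fine,}\\[2pt]
(1+\frac25)\,x_C&\text{if $C$ is coarse with a huge item,}\\[2pt]
(\alpha+1)\,x_C&\text{otherwise.}
\end{cases}
\]
Since $\alpha>2/5$, the charges sum to at most $(1+\alpha)K$. The discarded items add $7\eta K$. The main and pair teams
have total weight at most $4K$, so their expected excess is at most $44\eta^3K+O(K^{2/3})$. Altogether, the expected
number of bins is at most
\[
(1+\alpha+8\eta+66\eta^3)K+O(K^{2/3})\le\bigl(1+\ln\tfrac32+15\eta\bigr)K+O(1).
\]
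As $K\le(1+\eta)\OPT$, a sufficiently large $R$ gives the stated bound. For fixed $R$, there are polynomially many
variants and constantly many teams and labels, so the running time is polynomial.
\end{proof}

\section{Conclusion}

Interval conflicts cost bin packing its asymptotic approximation scheme, unless $\mathrm{P}=\mathrm{NP}$. A randomized
scheme exists if the bins are slightly larger or the sizes are equal, and asymptotic ratio $1.406$ is attainable in
general.

We have not determined the best asymptotic ratio, which lies between the unoptimized constant of Theorem~\ref{thm:hard}
and $1+\ln\frac32$. We also leave open whether our guarantees can be achieved deterministically. Lastly, the reduction
uses nested intervals, so it does not exclude an APTAS for proper interval conflict graphs.

\end{document}
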